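\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Fh}{F^{\mathrm{hom}}}
\newcommand{\Ah}{A^{\mathrm{hom}}}
\newcommand{\Pd}{\Phi^{\mathrm{data}}}

\title{Global dynamics of Vlasov--wave systems without the null condition\\ under polynomial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

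\begin{document}
\maketitle

\begin{abstract}
We prove global existence and modified scattering for relativistic Vlasov--wave systems without null structure when $\jb{|x|+|v|}^Bf_0$ is small in $L^\infty$. Neither exponential momentum decay nor smallness of the derivatives of $f_0$ is needed. When the force has the homogeneity of the Vlasov--Maxwell system, it suffices that $B>6$, and the density decays at the free rate if $B\geq8$. Both thresholds are optimal. For the homogeneity of the Einstein--Vlasov system and small fields, $B>11$ suffices. This proves a conjecture of Bigorgne, with much smaller exponents than conjectured. Under stronger polynomial decay, we also estimate the second derivatives of the fields and obtain uniform convergence to the scattering state.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the Vlasov--wave systems introduced in \cite{Big26},
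\begin{equation}\label{VW}
\begin{cases}
\partial_tf+\hv\cdot\nabla_xf+\big(G(v)\nabla_{t,x}A\big)\cdot\nabla_vf=0,\\[2pt]
\Box A=\int_{\R^3}p(v)f\dr v,
\end{cases}\tag{Vw--$\delta$}
\end{equation}
with data $(f,A,\partial_tA)|_{t=0}=(f_0,A^0,A^1)$. Here $\delta\in\{0,1\}$, $\Box=\partial_t^2-\Delta$, and
\begin{itemize}
\item $f(t,x,v)$ is a real-valued function on $\R_+\times\R^3\times\R^3$, and $\hv=v/\jb v$, where $\jb v=\sqrt{1+|v|^2}$;
\item $A=(A_1,\dots,A_K)$ is a family of scalar fields, so that $\nabla_{t,x}A\in\R^{4K}$;
\item $G(v)=\jb v^\delta Q(\hv)$, where $Q$ is a $3\times4K$ matrix of polynomials;
\item $p(v)=\jb v^{\delta'}P(\hv)$, where $P$ is a vector of $K$ polynomials and $\delta'\leq\delta$.
\end{itemize}
The polynomials are arbitrary, so the force need not have null structure or be divergence free in $v$. The case $\delta=0$ contains the Vlasov--Maxwell system in Lorenz gauge. The case $\delta=\delta'=1$ has the homogeneity of the Einstein--Vlasov system in wave coordinates.

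Bigorgne \cite[Theorem~1.4]{Big26} proved global existence and modified scattering when $\nabla f_0$ is small with a weight $e^{c\jb v^{1/2}}$ if $\delta=0$, or $e^{c\jb v^{1+\kappa}}$ if $\delta=1$.\footnote{The displayed hypothesis for $\delta=1$ in \cite{Big26} repeats the exponent $1/2$. We compare with the exponent $1+\kappa$, which is the one described in the introduction of that paper and used in its proof.} He left open whether these weights can be weakened. He also conjectured that global existence and optimal decay hold when $\jb{|x|+|v|}^{100}f_0$ is small \cite[Conjecture~1.5]{Big26}. We show that polynomial weights suffice, for scattering as well, and we determine the exact weight when $\delta=0$.

\subsection{Overview of the main issues}

The expected size of $\nabla_{t,x}A$ is
\[W(t,x):=\jb{t+|x|}^{-1}\jb{t-|x|}^{-1}.\]
Along a trajectory with Lorentz factor $\gamma$, the quantity $t-|x|$ may increase at a rate as small as $\gamma^{-2}$. A fast particle can thus spend a time $\gamma^2$ in the region where the field is only $O(t^{-1})$. We face three difficulties.
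\begin{enumerate}
\item The field created by a particle is singular in its direction of motion. Bounding this singularity by its supremum costs several powers of $\gamma$.
\item Trajectories deviate logarithmically from straight lines. The direct estimate of the field therefore loses powers of $\log t$ and does not close.
\item The linearised flow may grow quickly in $\gamma$. This is the origin of the exponential weights in \cite{Big26}.
\end{enumerate}

\subsection{Previous works on the perturbation of vacuum}

For the Vlasov--Maxwell system, small compactly supported data were treated by Glassey and Strauss \cite{GS87}, using their representation of the field \cite{GS86}; see also \cite{BGP}. The support assumptions were removed in \cite{Sch,Big20,Wang}. Modified scattering was proved in \cite{Big25,PBA,Breton}. A recent preprint \cite{OAI} announces global regularity for large compactly supported densities, which is a different question from the decay studied here.

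Apart from \cite{Big26}, the closest work is that of Wei and Yang \cite{WY}. They proved global existence and decay for the Vlasov--Maxwell system with a large field and $|f_0|\leq\varepsilon\jb{|x|+|v|}^{-B}$, $B>9$. To our knowledge this is the lowest exponent in the literature. From \cite{WY} we borrow the dyadic decomposition of $f_0$, the logarithmic bound on the change of momentum, and the idea, going back to \cite{Sch}, of estimating the density through the diameter of the velocity support. It was anticipated in \cite{Big26} that these tools would give the conjecture for large $B$. Scattering at the level of trajectories is familiar for the Vlasov--Poisson and related systems \cite{Pan,Cav}.

\subsection{Key ideas}

\emph{The exponent six.} We view each dyadic piece of $f$ as a superposition of point explosions, and compute the field of an explosion in hyperbolic polar coordinates on the mass shell. The volume element cancels the singularity of the kernel exactly (Lemma~\ref{LemHyp}). For $\delta=0$, the field of a piece is then bounded, up to logarithms, by $W$ times its volume in phase space.

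\emph{Removing the logarithms.} The field of a piece of size $R$ is asymptotically self-similar, with an error polynomial in $R$. Its profile can therefore be estimated at a moment when $t-|x|$ is a power of $R$, and the loss is only a power of $\log R$. The iteration closes in the single norm $\|W^{-1}\nabla_{t,x}A\|_{L^\infty}$.

\emph{A structure present in every system.} Only the radial derivative of the field decays slowly, and the radial component of a perturbation of a nearly outgoing trajectory changes slowly. We insert this observation into the approximate diagonalisation of \cite[Section~1.4]{Big26}. The growth of the linearised flow drops to $\exp(C\sqrt{\log\gamma})$ if $\delta=0$, and to $\exp(C\gamma^{1/2+\kappa})$ if $\delta=1$ (Lemma~\ref{LemFlow}).

\subsection{Notation}

We write $\gamma=\jb v$, $u=t-|x|$, $T_0=\partial_t+\hv\cdot\nabla_x$, and
\[B_\delta:=6+5\delta,\qquad\eta:=1/100.\]
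A \emph{slab} is a set $\{0\leq t\leq T\}$. Implicit constants may depend on the system, on $B$, and on the bound $M$ for the field introduced in Section~\ref{SecGE}. Exponents denoted by $C$, as in $\Gamma^C$, are absolute.

\subsection{Main results}

The size of the data is measured by
\begin{equation}\label{Hyp}
\sum_{j\leq2}\jb x^{2+j}|\nabla^jA^0|+\sum_{j\leq1}\jb x^{3+j}|\nabla^jA^1|\leq\Lambda,\qquad|f_0|\leq\varepsilon\jb{|x|+|v|}^{-B}.\tag{Hyp}
\end{equation}
In order to deal with classical solutions, we also make the qualitative assumption
\begin{equation}\label{Reg}
(A^0,A^1,f_0)\in C^3\times C^2\times C^1,\qquad\nabla^3A^0,\ \nabla^2A^1,\ \jb v^{B_\delta}\nabla_{x,v}f_0\ \text{ are bounded}.\tag{Reg}
\end{equation}
Uniqueness is understood among classical solutions such that $\nabla_{t,x}A$ and $\nabla^2_{t,x}A$ are bounded on slabs.

\begin{Th}\label{Th1}
Let $B>6$ and $\Lambda>0$ if $\delta=0$. Let $B>11$ and $\Lambda\leq\Lambda_0[B]$ if $\delta=1$. There are $\varepsilon_0,\beta>0$, with $\varepsilon_0$ independent of $\Lambda$ if $\delta=1$, such that all data satisfying \eqref{Hyp} and \eqref{Reg} with $\varepsilon\leq\varepsilon_0$ give rise to a unique global classical solution of \eqref{VW}. It has the following properties. None of the constants, including $\varepsilon_0$, depends on the bounds in \eqref{Reg}.
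\begin{enumerate}
\item The fields satisfy
\begin{equation}\label{decayA}
|A|(t,x)+\jb{t-|x|}\,|\nabla_{t,x}A|(t,x)\lesssim(\Lambda+\varepsilon)\jb{t+|x|}^{-1},
\end{equation}
and $rA(r+u,r\theta)$ converges as $r\to\infty$, locally uniformly in $(u,\theta)\in\R\times\mathbb S^2$.
\item If $B\geq8$, then $\int_{\R^3}|f|(t,x,v)\dr v\lesssim\varepsilon\jb{t+|x|}^{-3}$.
\item There is $\CC\in C^0(\R^3,\R^3)$ such that $\big(X-t\hV-\CC(V)\log t,\,V\big)$ converges as $t\to\infty$ along every characteristic $(X,V)$. Moreover, there is $f_\infty\in L^1\cap L^\infty(\R^6)$ such that
\[g_t(x,v):=f\big(t,x+t\hv+\CC(v)\log t,v\big)\]
satisfies $\big|\int\varphi\,(g_t-f_\infty)\dr x\dr v\big|\lesssim\varepsilon t^{-\beta}\|\varphi\|_{W^{1,\infty}}$ for $t\geq1$. The function $\CC$ is determined by $\int f_\infty\dr x$.
\end{enumerate}
\end{Th}

This proves the conjecture of \cite{Big26} for data satisfying \eqref{Reg}. For $\delta=1$, some smallness of $\Lambda$ is needed by \cite[Proposition~1.8]{Big26}, but we do not tie $\Lambda$ to $\varepsilon$. The next result strengthens the remaining conclusions of \cite[Theorem~1.4]{Big26}, where the exponents are $-2+\frac18$ and $-\frac13$.

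\begin{Th}\label{Th2}
There is an absolute constant $N_0\geq12$ with the following property. Let $N\geq N_0$, let $(A^0,A^1)$ be as in Theorem~\ref{Th1} with $B=12$, and let $f_0\in C^1$ satisfy $|f_0|\leq\varepsilon\jb x^{-12}\jb v^{-N}$. Assume that
\begin{equation}\label{Reg2}
\jb x^5\big(|\nabla^3A^0|+|\nabla^2A^1|\big)\quad\text{and}\quad\jb x^{12}\jb v^N|\nabla_{x,v}f_0|\quad\text{are bounded}.
\end{equation}
If $\varepsilon$ is small enough, independently of the bounds in \eqref{Reg2}, then the following holds, with constants depending on the data.
\begin{enumerate}
\item $|\nabla_{t,x}^2A|(t,x)\lesssim\jb{t+|x|}^{-1}\jb{t-|x|}^{-2+\frac1{100}}$.
\item The function $f_\infty$ is continuous. For $t\geq2$,
\[\|g_t-f_\infty\|_{L^\infty}\lesssim t^{-9/10}\quad\text{if }\delta=0,\qquad\qquad\|g_t-f_\infty\|_{L^\infty}\lesssim(\log t)^{-N/2}\quad\text{if }\delta=1.\]
\item If $\delta=1$, the rate $t^{-9/10}$ holds provided that $|\nabla_{x,v}f_0|\lesssim\jb x^{-12}e^{-\jb v^\sigma}$ for some $\sigma>1/2$, and $\Lambda,\varepsilon$ are small in terms of $\sigma$.
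\end{enumerate}
\end{Th}

The last item covers the relativistic Maxwellian profile $e^{-\jb v}$, which super-exponential weights exclude.

\begin{Rq}
Third derivatives of $A^0$ do not appear in the statements of \cite{Big26}, but they cannot be avoided if $A$ is to be $C^2$. Indeed, a radial free wave satisfies $\partial_t^2A(t,0)=(rA^0)'''(t)+(rA^1)''(t)$.
\end{Rq}

The proof of Theorem~\ref{Th1} also lowers the exponent of \cite{WY} from $9$ to $6$ for global existence and decay of the field.

\begin{Cor}\label{CorVM}
Let $(f_0,\mathbf E_0,\mathbf B_0)\in C^1\times C^2\times C^2$ be data for the relativistic Vlasov--Maxwell system which satisfy the constraint equations, with $\jb x^{2+j}|\nabla^j(\mathbf E_0,\mathbf B_0)|\leq\Lambda$ for $j\leq2$. Let $f_0$ be as in \eqref{Hyp} and \eqref{Reg}, with $\delta=0$ and $B>6$. If $\varepsilon\leq\varepsilon_0[\Lambda,B]$, the classical solution is global and $|\mathbf E|+|\mathbf B|\lesssim W$.
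\end{Cor}

\subsection{Optimality}

For $\delta=0$, neither threshold in Theorem~\ref{Th1} can be lowered.

\begin{Pro}\label{ProOpt}
Let $\delta=0$, $A^0=A^1=0$ and $f_0=\varepsilon(1+|x|^2+|v|^2)^{-B/2}$, with $\varepsilon>0$.
\begin{enumerate}
\item If $3<B\leq6$ and $p_1=1$, no global classical solution satisfies \eqref{decayA}, whatever the constant.
\item If $6<B<8$, the solution given by Theorem~\ref{Th1} satisfies $\limsup_{t\to\infty}t^3\|\int f\dr v\|_{L^\infty_x}=\infty$.
\end{enumerate}
\end{Pro}

\begin{Rq}
Three questions remain open. For $\delta=\delta'=1$, the example $Q=0$, $p=\jb v$ shows that $B>7$ is necessary, and we do not close the gap between $7$ and $11$. For $\delta=1$, we do not know whether polynomial decay gives a polynomial rate in $L^\infty$. Finally, we prove strong convergence of $g_t$ only under the assumptions of Theorem~\ref{Th2}.
\end{Rq}

\section{Preparatories}

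\subsection{Free waves}

Let $\Box\phi=0$, with $|\phi|+\jb x|\nabla_{t,x}\phi|\leq\jb x^{-k}$ at $t=0$ for some $k\geq2$. Kirchhoff's formula and the identity $\int_{|y-x|=t}h(|y|)\dr S=\frac{2\pi t}{|x|}\int_{|u|}^{t+|x|}h(\lambda)\lambda\dr\lambda$ give the classical bound
\begin{equation}\label{free}
|\phi|(t,x)\lesssim\jb{t+|x|}^{-1}\jb u^{1-k}.
\end{equation}
Let $\Ah$ be the free wave with data $(A^0,A^1)$, and let $\Fh=\nabla_{t,x}\Ah$. Under \eqref{Hyp},
\begin{equation}\label{Fhom}
|\Ah|\lesssim\Lambda W,\qquad|\Fh|\leq C_0\Lambda W\jb u^{-1}.
\end{equation}
Under \eqref{Reg}, $\Fh$ is $C^1$ with derivatives bounded on slabs.

\subsection{Glassey--Strauss representation of the scalar fields}

For $y\in\R^3\setminus\{0\}$, set
\[\ell=|y|,\qquad\omega=y/\ell,\qquad\omega_0=1,\qquad D=1+\hv\cdot\omega\geq1/(2\gamma^2).\]
Integrating first over the direction of $v$, we find, for $|a|\leq1$ and $\Gamma\geq2$,
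\begin{equation}\label{ang}
\int_{\gamma\leq\Gamma}\frac{\dr v}{1+\hv\cdot a}\lesssim\Gamma^3\log\Gamma,\qquad\int_{\gamma\leq\Gamma}\frac{\dr v}{(1+\hv\cdot a)^2}\lesssim\Gamma^5.
\end{equation}
Given a kernel $k(y,v)$, define
\[\cR[k,g](t,x):=\int_{|y|\leq t}\int_{\R^3}k(y,v)\,g(t-|y|,x+y,v)\dr v\dr y.\]
The solution of the wave equation in \eqref{VW} is $A=\Ah+\cR[k^0,f]$, where $k^0=p(v)/(4\pi\ell)$.

Let $\tilde g(y,v)=g(t-|y|,x+y,v)$. Then $D\,\partial_tg=T_0g-\hv\cdot\nabla_y\tilde g$ and $\partial_{x^i}g=\partial_{y^i}\tilde g+\omega_i\partial_tg$. An integration by parts in $y$ gives the identity underlying \cite{GS86,BGP}: for $0\leq\mu\leq3$,
\begin{equation}\label{GS}
\partial_\mu\cR[k,g]=\cR\Big[\frac{\omega_\mu k}D,T_0g\Big]+\cR[\mathcal T_\mu k,g]+\int_{|y|=t}\int_{\R^3}\frac{\omega_\mu k}D\,g(0,x+y,v)\dr v\dr S,
\end{equation}
where $\mathcal T_\mu k:=\hv\cdot\nabla_y(\omega_\mu k/D)-\partial_{y^\mu}k$ and $\partial_{y^0}:=0$. We only use it for kernels which are homogeneous of degree $-1$ in $y$ or vanish near $y=0$, so that the origin gives no contribution.

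Given a $C^1$ field $F(t,x)\in\R^{4K}$, consider the linear Vlasov equation
\begin{equation}\label{Vl}
T_0f+(G(v)F)\cdot\nabla_vf=0.
\end{equation}
Fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and supported in $[0,2]$, and let $\chi_d=\chi(\ell/d)$.

\begin{Pro}\label{ProGS}
Let $f$ solve \eqref{Vl}. Assume that, on slabs, $F$ and $\nabla_{t,x}F$ are bounded and $|f|+|\nabla_{t,x}f|+\gamma^\delta|\nabla_vf|\lesssim\gamma^{\delta-B_\delta}$. Then $\Phi[f]:=\nabla_{t,x}\cR[k^0,f]$ is $C^1$, and
\[\Phi[f]=\Pd+\Phi^T+\Phi^S,\qquad\Phi^T=\cR[k^T,f],\qquad\Phi^S=\cR[k^S,Ff],\]
where
\[\Pd_\mu=\frac t{4\pi}\int_{\mathbb S^2}\int_{\R^3}\frac{\omega_\mu p}Df_0(x+t\omega,v)\dr v\dr\omega,\qquad|k^T|\lesssim\frac{\gamma^\delta}{D\ell^2},\qquad|k^S|\lesssim\frac{\gamma^{2\delta}}{D\ell}.\]
Moreover, for $0<d\leq1$ and $0\leq\nu\leq3$,
\begin{equation}\label{GS2}
\partial_\nu\Phi[f]=\mathcal D_\nu+\cR[\chi_dk^T,\partial_\nu f]+\cR[k_3,f]+\cR[k_2,Ff]+\cR\big[\omega_\nu k_1,(\nabla_{t,x}F,F\otimes F)f\big].
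\end{equation}
Here $|k_j|\lesssim\gamma^{3\delta}D^{-2}\ell^{-j}$ uniformly in $d$, the kernel $k_3$ vanishes for $\ell<d$, the kernel $k_1$ does not depend on $\nu$, and
\[\mathcal D_\nu=\partial_\nu\Pd+\int_{|y|=t}\int_{\R^3}\Big[\frac{\omega_\nu}D\big((1-\chi_d)k^T+k^SF(0,x+y)\big)+\mathbf 1_{\nu=0}\,\chi_dk^T\Big]f_0(x+y,v)\dr v\dr S.\]
\end{Pro}

\begin{proof}
Apply \eqref{GS} to $\cR[k^0,f]$, replace $T_0f$ using \eqref{Vl}, and integrate by parts in $v$. This gives the decomposition, with $k^T_\mu=\mathcal T_\mu k^0$ and $k^S_\mu=\nabla_v\cdot(G\omega_\mu k^0/D)$. Doing the same for $\cR[(1-\chi_d)k^T,f]$ and $\cR[k^S,Ff]$ gives \eqref{GS2}.

To bound the kernels, let $\varpi=\omega+\hv$, so that $|\varpi|^2\leq2D$. Let $\mathcal P_n$ be the span of the functions $\varphi(\omega,\hv)\varpi^\alpha D^j$, where $\varphi$ is a polynomial, $j\in\mathbb Z$ and $|\alpha|+2j\geq-n$. Its elements are $O(D^{-n/2})$. We have
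\[\ell\nabla_yD=\ell(\hv\cdot\nabla_y)\omega=\varpi-\omega D,\qquad\ell\,\hv\cdot\nabla_yD=|\varpi|^2-D^2,\qquad\gamma\nabla_vD=\varpi-\hv D.\]
Hence $\ell\nabla_y$ and $\gamma\nabla_v$ map $\mathcal P_n$ to $\mathcal P_{n+1}$, while $\ell\,\hv\cdot\nabla_y$ preserves $\mathcal P_n$. It follows that $\mathcal T_\mu$ maps $\ell^{-j}\mathcal P_n$ to $\ell^{-j-1}\mathcal P_{n+2}$, and that $k\mapsto\nabla_v\cdot(Gk/D)$ maps $\gamma^m\mathcal P_n$ to $\gamma^{m+\delta-1}\mathcal P_{n+3}$. Since $k^0\in\gamma^{\delta'}\ell^{-1}\mathcal P_0$ and $\gamma^{-1}\lesssim D^{1/2}$, the bounds follow. All these operations are justified because, by \eqref{ang},
\begin{equation}\label{moment}
\sup_{\omega\in\mathbb S^2}\int_{\R^3}\gamma^{3\delta}D^{-2}\gamma^{\delta-B_\delta}\dr v<\infty.\qedhere
\end{equation}
\end{proof}

\subsection{The field of a point explosion}

\begin{Lem}\label{LemHyp}
Let $\Gamma\geq2$ and $|x|<t$. For $v\in\R^3$, let $s\in(0,t]$ solve $|s\hv-x|=t-s$, and evaluate $\ell$ and $D$ at $y=s\hv-x$. Then
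\[\int_{\gamma\leq\Gamma}\Big(1+\frac\ell{1+s}\Big)\frac{\dr v}{(\ell D)^2}\lesssim\frac{\Gamma^3\log\Gamma}{t\,\big(t-|x|+\Gamma^{-2}\min(t,1)\big)}.\]
\end{Lem}

\begin{proof}
Let $\sigma^2=t^2-|x|^2$ and $m=t-x\cdot\hv\geq t/(2\gamma^2)$. The equation for $s$ reads $s^2\gamma^{-2}-2sm+\sigma^2=0$, and $\ell D=m-s\gamma^{-2}$. Therefore
\[(\ell D)^2=m^2-\sigma^2\gamma^{-2},\qquad s\geq\sigma^2/(2m).\]
Regard $(\gamma,v)$ and $(t,x)/\sigma$ as points of the unit hyperboloid, and let $\rho$ be their hyperbolic distance. Then $\gamma m=\sigma\cosh\rho$, so that $\gamma\ell D=\sigma\sinh\rho$. In polar coordinates centered at $(t,x)/\sigma$, the invariant measure is $\gamma^{-1}\dr v=\sinh^2\!\rho\dr\rho\dr\Omega$. The set $\{\gamma\leq\Gamma\}$ is a ball of radius at most $\log(2\Gamma)$, so each geodesic meets it along a length at most $2\log(2\Gamma)$. Thus
\[I:=\int_{\gamma\leq\Gamma}\frac{\dr v}{(\ell D)^2}=\frac1{\sigma^2}\int_{\gamma\leq\Gamma}\gamma^3\dr\rho\dr\Omega\lesssim\frac{\Gamma^3\log\Gamma}{\sigma^2}.\]
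Next,
\[\frac\ell{s(\ell D)^2}\leq\frac{2tm}{\sigma^2(\ell D)^2}=\frac{2t}{\sigma^2m}+\frac{2t}{\gamma^2m(\ell D)^2}\leq\frac{2t}{\sigma^2m}+\frac4{(\ell D)^2}.\]
By \eqref{ang}, the integral in the statement is $O(\Gamma^3\log\Gamma/\sigma^2)$, and $\sigma^2\geq t(t-|x|)$.

If $\sigma\leq t/(4\Gamma)$, then $\ell D\geq m/2$, and \eqref{ang} gives $I\lesssim\Gamma^5t^{-2}$. Hence $I\lesssim\Gamma^5t^{-2}\log\Gamma$ for every $\sigma$. The integral in the statement is at most $(1+t)I$, and we conclude by taking the better of the two bounds.
\end{proof}

\section{Global existence}\label{SecGE}

Let $\kappa\in(0,1/10]$ be small in terms of $B-B_\delta$. If $\delta=0$, let $M>0$ be arbitrary. If $\delta=1$, let $M=c\kappa$, where $c$ is small in terms of $G$. We denote by $\mathcal S_M$ the set of $C^1$ fields $F$ such that $|F|\leq MW$ and $\nabla_{t,x}F$ is bounded on slabs. Until Section~\ref{SubsecConstr}, $F\in\mathcal S_M$ is given.

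\subsection{Estimates on the characteristics}

Let $(X,V)(t)$ be the characteristic of \eqref{Vl} issued from $z=(x_0,v_0)$. Let $J(t)$ be the Jacobian of the flow, and set
\[e(t)=X(t)-t\hV(t),\qquad u(t)=t-|X(t)|,\qquad H(v)=\gamma^{-1}(\mathrm{Id}-\hv\otimes\hv)G(v).\]
Then
\[\dot e=-tH(V)F,\qquad\dot J=J\,(\nabla_v\cdot G)F,\qquad|\nabla_vG|+|H|+\gamma|\nabla_vH|\lesssim\gamma^{\delta-1}.\]
If $\jb V\leq\Gamma$ on $[0,T]$, then $\dot u\geq1/(2\Gamma^2)$, so the set $\{|u|\leq\lambda\}$ has measure at most $4\Gamma^2\lambda$. By the Hardy--Littlewood rearrangement inequality, for nonincreasing $\varphi,\psi\geq0$,
\begin{equation}\label{rearr}
\int_0^T\varphi(t)\,\psi(|u(t)|)\dr t\leq\int_0^T\varphi(t)\,\psi\Big(\frac t{4\Gamma^2}\Big)\dr t.
\end{equation}

\begin{Lem}\label{LemChar}
Along every characteristic, $\Gamma:=\sup_t\jb{V(t)}$ is finite and
\[\Big(\frac{\jb{V(t)}}{\jb{v_0}}\Big)^{\pm1}+J(t)^{\pm1}\lesssim\jb{v_0}^{\delta\kappa},\qquad|e(t)|\lesssim|x_0|+\Gamma^{1+\delta}\log(2+t).\]
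The limits $V_\infty$ and $J_\infty$ exist. If $R\geq\max(1,|x_0|)$ and $t\geq4R\Gamma^2$, then
\[u(t)\geq\frac t{4\Gamma^2},\qquad|\hV(t)-\hV_\infty|\lesssim\frac{\Gamma^2}t,\qquad|V(t)-V_\infty|+|J(t)-J_\infty|\lesssim\frac{\Gamma^3}t.\]
\end{Lem}

\begin{proof}
Work first on $[0,T]$, with $\Gamma$ the supremum on this interval. By \eqref{rearr}, $\int_0^T|F|(t,X)\dr t\leq CM\log(2\Gamma)$.

If $\delta=0$, we get $|V(t)-v_0|\leq CM\log(2\Gamma)$. Hence $\jb{V(t)}\sim\jb{v_0}\sim\Gamma$, and $|\log J|\lesssim\Gamma^{-1}\log(2\Gamma)\lesssim1$. If $\delta=1$, we get
\[\big|\log(\jb{V(t)}/\jb{v_0})\big|+|\log J|\leq CM\log(2\Gamma)\leq\tfrac\kappa2\log(2\Gamma).\]
This implies $2\Gamma\leq(2\jb{v_0})^2$, and the first estimate follows.

In both cases $|\dot e|\lesssim\Gamma^{\delta-1}\jb u^{-1}$, and \eqref{rearr} gives the bound on $e$. Finally, $u(t)\geq t/(2\Gamma^2)-R$. For $t\geq4R\Gamma^2$ we therefore have $|F|(t,X)\lesssim\Gamma^2t^{-2}$, and we integrate from $t$ to $\infty$.
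\end{proof}

A characteristic meets the backward light cone of $(t,x)$ if and only if $|x_0-x|\leq t$, and it does so at a unique time $s$. The derivative of $s+|X(s)-x|$ is $D$. Changing variables by the flow gives
\begin{equation}\label{Lag}
\cR[k,f](t,x)=\int_{|x_0-x|\leq t}f_0(z)\,J(s)\,\frac kD\big(X(s)-x,V(s)\big)\dr z.
\end{equation}

\subsection{The field of a dyadic piece}

\begin{Def}
Let $R,\Gamma\geq2$. A \emph{piece of size} $(R,\Gamma)$ is a $C^1$ solution $f$ of \eqref{Vl} such that $|f_0|\leq1$, and such that $|x_0|\leq R$ and $\sup_t\jb{V(t)}\leq\Gamma$ for all $z\in\operatorname{supp}f_0$. We then write
\[L:=R+\Gamma^{1+\delta},\qquad U:=|u|+L.\]
\end{Def}

Suppose that a characteristic of the piece meets the backward cone of $(t,x)$ at time $s$. The triangle inequality gives $u(s)\leq u\leq s+|X(s)|$, where $u=t-|x|$. Hence
\begin{equation}\label{cone}
\frac s{2\Gamma^2}-R\leq u\leq2s+R,\qquad|e(s)|\leq L_u:=CL\log U.
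\end{equation}

\begin{Pro}\label{ProPiece}
For a piece of size $(R,\Gamma)$, $\Phi[f]$ vanishes for $u<-R$, and
\[|\Phi[f]|(t,x)\lesssim\frac{\Gamma^{3+2\delta}L^3\log^5U}{(t+L)\,U}.\]
If $u\geq16R\Gamma^2$, then $\Pd=0$ and $|\Phi^S|\lesssim\Gamma^CL^3t^{-1}u^{-2}\log^5u$.
\end{Pro}

\begin{proof}
The term $\Pd$ is supported in $|u|\leq R$. By \eqref{ang} it is $O(\Gamma^{3+\delta}\log\Gamma\cdot\min(t,R)^2/t)$, which is acceptable.

In $\Phi^T$ and $\Phi^S$, fix $v$ and change variables from $y$ to $e=x+y-s\hv$, where $s=t-\ell$. The Jacobian is $D$, and $\ell\leq t$ becomes $|x-e|\leq t$. We use $|F|\lesssim(1+s)^{-1}$ and apply Lemma~\ref{LemHyp} at the point $(t,x-e)$:
\[|\Phi^T|+|\Phi^S|\lesssim\Gamma^{3+2\delta}\log\Gamma\int_{|e|\leq L_u,\ |x-e|<t}\frac{\dr e}{t\,\big(t-|x-e|+\Gamma^{-2}\min(t,1)\big)}.\]
If $u\geq2L_u$, the last integral is $O(L_u^3/(tu))$, with $u\sim U$ and $t\geq L$. Otherwise $U\lesssim L_u$, and $t-|x-e|$ ranges in $[0,\min(t,3L_u)]$. Each sphere $|x-e|=\lambda\leq t$ meets $\{|e|\leq L_u\}$ in an area $O(\min(t,L_u)^2)$. The integral is then
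\[\lesssim\frac{\min(t,L_u)^2}t\log(\Gamma L_u)\lesssim\frac{L_u^3\log U}{(t+L)\,U}.\]

If $u\geq16R\Gamma^2$, then \eqref{cone} gives $s\geq u/4\geq4R\Gamma^2$. Thus $u(s)\geq u/(16\Gamma^2)$, and the bound on $F$ gains a factor $\Gamma^2/u$.
\end{proof}

\subsection{The self-similar profile}

Define $\cK(\xi,v):=(k^T/D)(y,v)$, where $y$ is determined by $\xi=-y-|y|\hv$. Both $D$ and $|\xi|/\ell$ are at least $1/(2\gamma^2)$. Hence $\cK$ is smooth for $\xi\neq0$, homogeneous of degree $-2$ in $\xi$, and
\begin{equation}\label{Kbound}
|\cK|+|\xi||\nabla_\xi\cK|+|\nabla_v\cK|\lesssim\gamma^C|\xi|^{-2}.
\end{equation}
For $|w|<1$, set
\begin{equation}\label{defFF}
\FF(w):=\int f_0(z)\,J_\infty\,\cK\big(w-\hV_\infty,V_\infty\big)\dr z.
\end{equation}

\begin{Pro}\label{ProProfile}
For a piece of size $(R,\Gamma)$, we have
\[|\FF(w)|\lesssim\Gamma^CL^4,\qquad|\FF(w)-\FF(w')|\lesssim\Gamma^CL^4|w-w'|^{1-\eta}.\]
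Moreover, for $u\geq1$,
\[\big|\Phi[f](t,x)-t^{-2}\FF(x/t)\big|\lesssim\Gamma^CL^5\,t^{-1}u^{\eta-2}.\]
\end{Pro}

\begin{proof}
For $z\in\operatorname{supp}f_0$, let $\mathsf d(z)=|w-\hV_\infty|\leq2$. Let $0<h\leq2$. At time $8R\Gamma^2/h$, the characteristics with $\mathsf d\leq h$ satisfy $|\hV-w|\lesssim h$ and $|e|\lesssim L\log(2L/h)$. Since $\dr v=\gamma^5\dr\hv$ and $J^{-1}\lesssim\Gamma$, the set $\{\mathsf d\leq h\}$ has measure $O(\Gamma^6L^3h^3\log^3(2L/h))$. Summing over dyadic shells, we obtain
\begin{equation}\label{shell}
\int_{\mathsf d\leq h}\frac{\dr z}{\mathsf d^2}+h\int_{\mathsf d\geq h}\frac{\dr z}{\mathsf d^3}\lesssim\Gamma^6L^4h^{1-\eta/2}.
\end{equation}
With \eqref{Kbound}, this gives the first estimate, and also the second one by splitting at $\mathsf d=2|w-w'|$.

Now let $w=x/t$ and $h=C\Gamma^2Lu^{-1}\log(2u)$, with $C$ large. If $u<16R\Gamma^2$ or $h>1$, then $u^{1-\eta}\lesssim\Gamma^2L$. The last estimate then follows from the first one and Proposition~\ref{ProPiece}.

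Otherwise $\Pd=0$, and $\Phi^S$ is acceptable by Proposition~\ref{ProPiece}. All characteristics of the piece meet the cone, at times $s\geq u/4$. By \eqref{Lag},
\[t^2\Phi^T(t,x)=\int f_0(z)\,J(s)\,\cK\big(\xi/t,V(s)\big)\dr z,\qquad\xi=x-t\hV(s)-e(s).\]
Lemma~\ref{LemChar} and \eqref{cone} give
\[\big|\xi/t-(w-\hV_\infty)\big|\leq h,\qquad|V(s)-V_\infty|+|J(s)-J_\infty|\lesssim\Gamma h.\]
On $\{\mathsf d\geq2h\}$, the integrand thus differs from that of \eqref{defFF} by $O(\Gamma^Ch\,\mathsf d^{-3})$. We control this error, and the contribution of $\{\mathsf d\leq2h\}$ to $\FF$, by \eqref{shell}. Finally, $|\xi|\leq3ht$ on $\{\mathsf d\leq2h\}$. We return to the variables $(e,v)$, where $\dr v=\gamma^5t^{-3}\dr\xi$ for fixed $e$. The contribution of this set to $t^2\Phi^T$ is then
\[\lesssim\Gamma^Ct^2\int_{|e|\leq L_u}\int_{|\xi|\leq3ht}\frac{\dr\xi}{t^3|\xi|^2}\dr e\lesssim\Gamma^CL_u^3\,h.\]
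Hence $|t^2\Phi^T-\FF(w)|\lesssim\Gamma^CL^5u^{\eta-1}$, and we conclude using $t\geq u$.
\end{proof}

We combine the sharp dependence on the size in Proposition~\ref{ProPiece} with the decay in Proposition~\ref{ProProfile}.

\begin{Cor}\label{CorPiece}
For every $\vartheta>0$ there is $\beta\in(0,1/4)$ such that every piece satisfies, with $\mathcal A:=\Gamma^{3+2\delta}L^{3+\vartheta}$ and for $|w'|\leq|w|<1$,
\begin{equation}\label{expansion}
\begin{gathered}
\big|\Phi[f]-\mathbf 1_{u\geq1}\,t^{-2}\FF(x/t)\big|\lesssim\mathcal A\,W\jb u^{-\beta},\\
|\FF(w)|\lesssim\mathcal A\,(1-|w|)^{\beta-1},\qquad|\FF(w)-\FF(w')|\lesssim\mathcal A\,\frac{|w-w'|^\beta}{1-|w|}.
\end{gathered}
\end{equation}
\end{Cor}

\begin{proof}
Since $\Gamma\leq L$, there is an absolute constant $n$ such that the error in Proposition~\ref{ProProfile} is $O(t^{-1}u^{-3/2})$ for $u\geq L^n$. Given $w$, choose $t$ such that $t(1-|w|)=L^n$, and apply Proposition~\ref{ProPiece} at $(t,tw)$. We find
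\begin{equation}\label{FFsharp}
|\FF(w)|\lesssim\Gamma^{3+2\delta}L^3(\log L)^5\,(1-|w|)^{-1}.
\end{equation}
Interpolating with the first two estimates of Proposition~\ref{ProProfile} gives the bounds on $\FF$. The first estimate in \eqref{expansion} is already known for $u\geq L^n$. For $|u|\leq L^n$, it follows from Proposition~\ref{ProPiece} and \eqref{FFsharp}, because $\jb u^\beta\lesssim L^{n\beta}$. For $u<-L^n$, its left-hand side vanishes.
\end{proof}

The proof of \eqref{FFsharp} applies without change when $f_0$ and $\cK$ are replaced by their absolute values.

\subsection{Construction of the solution}\label{SubsecConstr}

For $F\in\mathcal S_M$, let $f$ solve \eqref{Vl} with datum $f_0$, and set $\mathcal N(F):=\Fh+\Phi[f]$. Solutions of \eqref{VW} correspond to fixed points of $\mathcal N$. We take $M=2C_0\Lambda+1$ if $\delta=0$, and we require $2C_0\Lambda\leq M$ if $\delta=1$.

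\medskip\noindent\emph{Step 1: the global bound.} Using a smooth partition of unity, write $f=\sum_RC\varepsilon R^{-B}f_R$, with $R\geq2$ dyadic and $f_R(0)$ supported in $\{|x|+|v|\leq R\}$. By Lemma~\ref{LemChar}, we can arrange that $f_R$ is a piece of size $(R,CR^{1+\delta\kappa})$. For this piece,
\[\mathcal A\lesssim R^{(6+5\delta+2\vartheta)(1+\delta\kappa)}.\]
As $B>6+5\delta$, the series $\sum_RR^{-B}\mathcal A$ converges when $\vartheta$ and $\kappa$ are small. Thus \eqref{expansion} holds for $f$ itself, with $\mathcal A$ replaced by $\varepsilon$, and \eqref{defFF} converges absolutely. In particular,
\[|\mathcal N(F)|\leq(C_0\Lambda+C\varepsilon)W\leq MW\qquad\text{if }\varepsilon\leq\varepsilon_0.\]

\medskip\noindent\emph{Step 2: regularity on a slab.} In Steps 2 and 3, constants may depend on $T$ and on \eqref{Reg}. Let $\mathsf K[F](t)=\sup_{[0,t]\times\R^3}|\nabla_{t,x}F|$. On $[0,T]$ we have $\jb{V}\sim\jb{v_0}$. Apply Gr\"onwall's inequality to the linearised flow, in the norm $|\delta X|+\jb V^{-\delta}|\delta V|$. This gives
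\begin{equation}\label{slab}
|f|\lesssim\gamma^{-B},\qquad|\nabla_{t,x}f|+\gamma^\delta|\nabla_vf|\lesssim\gamma^{\delta-B_\delta}\exp\Big(C\int_0^t\mathsf K[F]\Big).
\end{equation}
Proposition~\ref{ProGS} therefore applies. By \eqref{GS2} and \eqref{moment},
\[\mathsf K[\mathcal N(F)](t)\lesssim1+d\exp\Big(C\int_0^t\mathsf K[F]\Big)+\log\frac1d+\int_0^t\mathsf K[F].\]
As in \cite{GS86}, we choose $d=\exp(-C\int_0^t\mathsf K[F])$ and get $\mathsf K[\mathcal N(F)](t)\lesssim1+\int_0^t\mathsf K[F]$. Hence $\mathcal N$ preserves $\mathcal S_M$, and the iterates $F^n=\mathcal N^n(\Fh)$ are bounded in $C^1$ on each slab.

\medskip\noindent\emph{Step 3: convergence.} Let $F,\tilde F$ be bounded in $C^1$ on the slab. The difference $f-\tilde f$ solves \eqref{Vl} with source $-(G(F-\tilde F))\cdot\nabla_v\tilde f$. By \eqref{slab},
\[|f-\tilde f|(t)\lesssim\gamma^{\delta-B_\delta}\int_0^t\|F-\tilde F\|_{L^\infty_x},\qquad\text{hence}\qquad\|\mathcal N(F)-\mathcal N(\tilde F)\|_{L^\infty_x}(t)\lesssim\int_0^t\|F-\tilde F\|_{L^\infty_x}.\]
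This proves uniqueness, as well as the uniform convergence of $F^n$ on slabs.

Let $\Delta(t)=\limsup_{n,m\to\infty}\mathsf K[F^n-F^m](t)$, and apply \eqref{GS2} to two iterates with $d$ fixed. The terms $\mathcal D_\nu$ agree, and the terms containing $\partial_\nu f$ are $O(d)$. The other terms converge uniformly by \eqref{moment}, except for the one containing $\nabla_{t,x}F$. Hence $\Delta(t)\lesssim d+\int_0^t\Delta$ for every $d$, so that $\Delta=0$.

The iterates thus converge in $C^1$ on slabs to a fixed point $F\in\mathcal S_M$. It defines a global solution with $f\in C^1$, $A\in C^2$ and $|\nabla_{t,x}A|\lesssim(\Lambda+\varepsilon)W$.

\begin{proof}[Proof of Corollary~\ref{CorVM}]
Take $F=(\mathbf E,\mathbf B)$. The Lorentz force is divergence free in $v$, so each solution of \eqref{Vl} conserves charge. The corresponding solution of the Maxwell equations is $\Fh+(-\nabla a^0-\partial_ta,\nabla\times a)$. Here $(a^0,a)=\cR[(1,\hv)/(4\pi\ell),f]$, and $\Fh$ is the free wave with initial value $(\mathbf E_0,\mathbf B_0)$ and initial time derivative $(\nabla\times\mathbf B_0,-\nabla\times\mathbf E_0)$. It is $C^1$ with derivatives bounded on slabs, and $|\Fh|\lesssim\Lambda W$ by \eqref{free}. No other property of $\Fh$ was used in Steps 1--3.
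\end{proof}

\section{Modified scattering dynamics}

We complete the proof of Theorem~\ref{Th1}. Let $F=\nabla_{t,x}A$, and let $f_R$ be the pieces of Step 1. By that step and \eqref{Fhom},
\begin{equation}\label{expF}
\big|F-\mathbf 1_{u\geq1}\,t^{-2}\FF(x/t)\big|\lesssim W\jb u^{-\beta},
\end{equation}
where $\FF$ satisfies the bounds in \eqref{expansion} with $\mathcal A=\varepsilon$.

\subsection{Modified scattering for the distribution function}

Define
\[\CC(v):=-H(v)\FF(\hv),\qquad Y(t):=e(t)-\CC(V(t))\log t.\]
Then $|\CC(v)|\lesssim\gamma^{1+\delta-2\beta}$, and $|\CC(v)-\CC(v')|\lesssim\Gamma^C|\hv-\hv'|^\beta$ when $\jb v,\jb{v'}\leq\Gamma$.

Consider a characteristic with $|x_0|+|v_0|\leq R$. For $t\geq4R\Gamma^2$, Lemma~\ref{LemChar} gives $u\gtrsim R^{-C}t$ and $|X/t-\hV_\infty|\lesssim R^Ct^{-1}\log t$. By \eqref{expF},
\[\dot e=t^{-1}\CC(V_\infty)+O\big(R^Ct^{-1-\beta/2}\big).\]
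Therefore $Y$ has a limit $Y_\infty$, and
\begin{equation}\label{Yconv}
|Y(t)-Y_\infty|+|V(t)-V_\infty|+|J(t)-J_\infty|\lesssim R^Ct^{-\beta/2},\qquad t\geq1.
\end{equation}
For $t\leq4R\Gamma^2$, this estimate holds because each term is polynomially bounded in $R$.

We have $\int\varphi g_t\dr x\dr v=\int\varphi(Y(t),V(t))f_0J(t)\dr z$. Let $\mu_\infty$ be the image of the measure $f_0J_\infty\dr z$ under $(Y_\infty,V_\infty)$. Then
\[\Big|\int\varphi g_t-\int\varphi\dr\mu_\infty\Big|\lesssim\varepsilon\|\varphi\|_{W^{1,\infty}}\sum_RR^{6-B}\min\big(R^{\delta\kappa},R^Ct^{-\beta/2}\big)\lesssim\varepsilon\|\varphi\|_{W^{1,\infty}}t^{-\beta'}\]
for some $\beta'>0$. Since $|g_t|\leq\varepsilon$, the finite measure $\mu_\infty$ has a density $f_\infty\in L^1\cap L^\infty$. Finally, \eqref{defFF} becomes
\[\FF(w)=\int_{\R^3}\cK(w-\hv,v)\Big(\int_{\R^3}f_\infty(x,v)\dr x\Big)\dr v.\]
This proves the third item of Theorem~\ref{Th1}.

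\subsection{Optimal decay estimates for the density}

Let $S_R=\{v:f_R(t,x,v)\neq0\}$. We must show that $\sum_RR^{-B}|S_R|\lesssim\jb{t+|x|}^{-3}$. If $t\leq1$ or $|x|\geq2t$, only $R\gtrsim\jb{t+|x|}$ contribute, and the bound $|S_R|\lesssim\Gamma^3$ suffices. We now assume $t\geq1$ and $|x|\leq2t$.

If $\delta=0$, \eqref{expF} gives $|\dot e|\lesssim\jb V^{-1}\big(\jb u^{-1-\beta}+\jb t^{-\beta}\jb u^{\beta-1}\big)$. By \eqref{rearr}, on the support of $f_R$,
\begin{equation}\label{ebetter}
|e(t)|\lesssim R+R^{1-2\beta}\log(2+t).
\end{equation}
Set $\bar L=R$ if $\delta=0$, and $\bar L=L\log R$ if $\delta=1$. We claim that
\begin{equation}\label{diam}
|\hv-\hv'|\lesssim\bar L/t\qquad\text{for all }v,v'\in S_R.
\end{equation}
Let $n$ be large in terms of $\beta$. For $t\leq R^n$, we have $|e|+|Y|\lesssim\bar L$ by \eqref{ebetter} or Lemma~\ref{LemChar}, and the claim follows. For $t\geq R^n$, \eqref{Yconv} shows that $|Y|\lesssim\bar L$ remains true. The rough bound $|\hv-\hv'|\lesssim R^Ct^{-1}\log t$ gives $|\CC(v)-\CC(v')|\log t\lesssim1$. Since $t(\hv'-\hv)=Y-Y'+(\CC(v)-\CC(v'))\log t$, we obtain \eqref{diam}.

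Thus $|S_R|\lesssim\Gamma^5\bar L^3t^{-3}$. This is summable against $R^{-B}$ if $B>8+3\delta$ and $\kappa$ is small. It remains to treat $\delta=0$ and $B=8$. Let $c>0$ be small.
\begin{itemize}
\item Suppose that $R\geq ct^{1/3}$. By \eqref{diam}, either $|S_R|\lesssim\min(1,R/t)^3$, or the directions of the elements of $S_R$ lie in a cap of radius $O(R/t)$. In both cases $|S_R|\lesssim R^5t^{-2}$. These pieces contribute $O(t^{-3})$.
\item Suppose that $R\leq ct^{1/3}$. Then \eqref{ebetter} gives $|e|\lesssim R\,(t/R^3)^{1/2}\leq c^{3/2}t/R^2$. Since $u=t(1-|\hv|)+O(|e|)$, every $v\in S_R$ satisfies $\gamma\sim\gamma_*:=(t/u)^{1/2}$. Only $R\gtrsim\gamma_*$ contribute, and $|S_R|\lesssim\gamma_*^5R^3t^{-3}$. The sum is again $O(t^{-3})$.
\end{itemize}

\subsection{Linear scattering for the scalar fields}

The function $A_R:=\cR[k^0,f_R]$ vanishes for $u<-R$. Integrating \eqref{expansion} radially from infinity, at fixed $t$, gives $|A_R|\lesssim\mathcal A\jb{t+|x|}^{-1}$. We sum over $R$ and use \eqref{Fhom} to obtain \eqref{decayA}.

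Let $\rho_R=\int pf_R\dr v$. By \eqref{cone}, when $u$ is bounded, only a bounded region of spacetime contributes to $A_R(r+u,r\theta)$. Therefore, locally uniformly in $(u,\theta)$,
\[rA_R(r+u,r\theta)\longrightarrow\frac1{4\pi}\int_{u+\theta\cdot y\geq0}\rho_R(u+\theta\cdot y,y)\dr y.\]
The bound on $A_R$ allows us to sum these limits. Kirchhoff's formula and \eqref{Hyp} show similarly that $r\Ah(r+u,r\theta)$ converges locally uniformly to $\frac1{4\pi}\int_{\theta\cdot y=-u}(A^1-\theta\cdot\nabla A^0)\dr S$. Theorem~\ref{Th1} is proved.

\section{Derivative estimates and uniform convergence}

In this section we prove Theorem~\ref{Th2}. We consider fields $F\in\mathcal S_M$ which satisfy, for some $\Theta\geq1$,
\begin{equation}\label{Theta}
\jb u|\nabla_{t,x}F|+|x\times\nabla_xF|\leq\Theta\,W\jb u^\eta.
\end{equation}
In Sections~\ref{SubsecFlow} and \ref{SubsecSecond}, implicit constants do not depend on $\Theta$ or on the bounds in \eqref{Reg2}.

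\subsection{The linearised flow}\label{SubsecFlow}

\begin{Lem}\label{LemFlow}
Assume \eqref{Theta}. Let $f$ solve \eqref{Vl}, and set $h(t,e,v)=f(t,e+t\hv,v)$. Along the characteristic issued from $z$, with $\Gamma=\sup_t\jb V$,
\[|\nabla_{t,x}f|+|\nabla_{e,v}h|\lesssim\Gamma^C\jb{x_0}^8\jb t^{3\eta}\,E\,|\nabla f_0(z)|,\qquad E:=\exp\Big(C\Theta\,\Gamma^{\delta/2}\sqrt{\log(2\Gamma)}\Big).\]
\end{Lem}

\begin{proof}
Let $(\mathsf x,\jb V\mathsf v)$ be the derivative of $(X,V)$ with respect to $z$ in a unit direction. Since $\jb V^{\delta-1}\lesssim\Gamma^{\delta-1}$,
\[\dot{\mathsf x}=(\mathrm{Id}-\hV\otimes\hV)\mathsf v,\qquad|\dot{\mathsf v}|\lesssim\Gamma^{\delta-1}\big(|\mathsf x\cdot\nabla_xF|+|F||\mathsf v|\big).\]
Introduce
\[\tau=\max(1,t,|X|)\sim1+t+|x_0|,\qquad\mathbf n=\frac X\tau,\qquad\lambda=\mathbf n\cdot\mathsf x,\qquad Z(t)=|\mathsf x(0)|+\sup_{[0,t]}|\mathsf v|.\]
Note that $|\mathsf x|\lesssim\tau Z$. We have $|\mathbf n|^2\mathsf x=\lambda\mathbf n-\mathbf n\times(\mathbf n\times\mathsf x)$ and $1-|\mathbf n|^2\lesssim\jb u/\tau$. Thus \eqref{Theta} gives
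\[\dot Z\lesssim\Theta\,\Gamma^{\delta-1}\big(m^2|\lambda|+\tau^{-1}\jb u^{\eta-1}Z\big),\qquad m:=(1+t+|x_0|)^{-1/2}\jb u^{\eta/2-1}.\]

The key point is that $\lambda$ varies slowly. Let $b=\sqrt{\dot u}+\jb u/\tau$. From $|\hV-X/|X||^2\leq2\dot u$ and $\jb V^{-2}\leq2\dot u$, we get
\[|\hV-\mathbf n|+|1-\dot\tau|+\big|(\mathrm{Id}-\hV\otimes\hV)\mathbf n\big|\lesssim b\]
almost everywhere. As $\tau\dot{\mathbf n}=\hV-\dot\tau\mathbf n$, it follows that $|\dot\lambda|\lesssim bZ$.

Now let $\mathcal E=Z+\Gamma^{\delta/2}m|\lambda|$. Then
\[\frac{\dot{\mathcal E}}{\mathcal E}\leq\Big(\frac{\dot m}m\Big)_++C\Theta\Big(\Gamma^{\delta/2-1}m+\Gamma^{\delta-1}\tau^{-1}\jb u^{\eta-1}+\Gamma^{\delta/2}mb\Big).\]
Since $u$ increases from $-|x_0|$, the first term has integral at most $\log\jb{x_0}$. By \eqref{rearr},
\[\int m\dr t\lesssim\Gamma,\qquad\int\tau^{-1}\jb u^{\eta-1}\dr t+\int\tau^{-1}\jb u^{-1/2}\dr t\lesssim\log(2\Gamma).\]
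Moreover $\int m\jb u\tau^{-1}\dr t\lesssim\int\tau^{(\eta-3)/2}\dr t\lesssim1$, and
\[\int m\sqrt{\dot u}\dr t\lesssim\Big(\int\tau^{-1}\jb u^{-1/2}\dr t\Big)^{1/2}\Big(\int\jb u^{\eta-3/2}\dot u\dr t\Big)^{1/2}\lesssim\sqrt{\log(2\Gamma)}.\]
We conclude that $Z\lesssim\jb{x_0}E$.

Differentiating $\dot e=-tH(V)F$, we see that the variation $\mathsf e$ of $e$ satisfies $|\dot{\mathsf e}|\lesssim(\Theta t\jb u^{\eta-2}+\jb u^{-1})Z$. We integrate, using \eqref{rearr} for $t\leq4\jb{x_0}\Gamma^2$ and $u\geq t/(4\Gamma^2)$ afterwards. This gives $|\mathsf e|\lesssim\Theta\Gamma^4\jb{x_0}\jb t^\eta Z$.

Hence, after enlarging the constant in $E$, the Jacobian matrix of $z\mapsto(e,V)$ has three rows of size $\Gamma^C\jb{x_0}^2\jb t^\eta E$ and three rows of size $\Gamma\jb{x_0}E$. Its determinant is $J\gtrsim\Gamma^{-1}$. Cramer's rule bounds its inverse, and hence $\nabla_{e,v}h$, as claimed. Finally, $\nabla_xf=\nabla_eh$, and $\partial_tf$ is controlled through \eqref{Vl}, since $|\nabla_vf|\lesssim\jb t|\nabla_{e,v}h|$ and $\jb t|F|\lesssim1$.
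\end{proof}

\subsection{Second derivatives of the scalar fields}\label{SubsecSecond}

The exponential $E$ enters the next estimate only through its logarithm. This is why polynomial decay is enough even when $\delta=1$.

\begin{Pro}\label{ProSecond}
Assume \eqref{Theta}, and let $f$ be a piece of size $(R,\Gamma)$ with $|\nabla f_0|\leq M_1$, where $M_1\geq1$. Then
\[\jb u|\nabla_{t,x}\Phi[f]|+|x\times\nabla_x\Phi[f]|\lesssim\Gamma^CL^6(\Theta+M_1)\,W\jb u^\eta.\]
\end{Pro}

\begin{proof}
We may assume $u\geq-R$. Set $S=t+L$, so that $|x|+U\lesssim S$. We write $\lessapprox$ for an inequality which holds up to a factor $C\Gamma^C\log^CU$.

Let $\Sigma$ be the set of $y$ such that $(s,x+y)$, with $s=t-\ell$, lies in the spacetime support of $f$. By \eqref{cone}, on $\Sigma$ we have $U\lesssim s+L$ and $s+|x+y|\leq\varrho:=C\Gamma^2U$. By Lemma~\ref{LemChar}, distinguishing $s\leq4R\Gamma^2$ from $s\geq4R\Gamma^2$, we have on $\Sigma$
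\[\int|f|\dr v\lessapprox(L/U)^3,\qquad|F|\lessapprox(L/U)^2,\qquad|\nabla_{t,x}F|+|F|^2\lessapprox\Theta\,(L/U)^{3-\eta}.\]

If $t\geq2\varrho$, then $\ell\sim S$ on $\Sigma$. We take $d=1$ in \eqref{GS2}, and the term with $\partial_\nu f$ vanishes. If $t\leq2\varrho$, then $S\lessapprox U$. We take $d=S^{-12}E^{-1}$, so that $\log(2/d)\lessapprox\Theta$. By Lemma~\ref{LemFlow}, the term with $\partial_\nu f$ is then $\lessapprox M_1S^{-3}$. In both cases,
\[\int_\Sigma\frac{\dr y}{\ell^j}\lessapprox\frac{U^3}{S^j}\quad(j=1,2),\qquad\int_{\Sigma\cap\{\ell\geq d\}}\frac{\dr y}{\ell^3}\lessapprox\Theta\,\frac{U^3}{S^3}.\]
The terms of \eqref{GS2} with kernels $k_3$, $k_2$ and $k_1$ are therefore bounded, in the sense of $\lessapprox$, by
\[\Theta L^3S^{-3},\qquad L^5U^{-2}S^{-2},\qquad\Theta L^6U^{\eta-3}S^{-1}.\]
The term $\mathcal D_\nu$ is supported in $|u|\leq R$, where $U\sim L$. The set $\{\omega:|x+t\omega|\leq R\}$ has measure $O(\min(1,R^2/t^2))$, so $|\mathcal D_\nu|\lessapprox M_1L^2/S$. Altogether,
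\[|\nabla_{t,x}\Phi[f]|\lessapprox(\Theta+M_1)L^6S^{-1}U^{-2}.\]

For $x\times\nabla_x\Phi[f]$, we multiply the bounds for the terms with $\chi_dk^T$, $k_3$ and $k_2$ by $|x|\lesssim S$. The term with $k_1$ and the surface integral in $\mathcal D_\nu$ carry the factor $\omega_\nu$. They are only multiplied by
\[|x\times\omega|=|(x+y)\times\omega|\lessapprox U.\]
For $x\times\nabla_x\Pd$, we write
\[x\times\nabla_xf_0(x+t\omega,v)=(x+t\omega)\times\nabla_xf_0(x+t\omega,v)-\omega\times\nabla_\omega\big[f_0(x+t\omega,v)\big]\]
and integrate the last term by parts on the sphere. This gives the bound $M_1L^3/S$. Altogether,
\[|x\times\nabla_x\Phi[f]|\lessapprox(\Theta+M_1)L^6S^{-1}U^{-1}.\]
We conclude using $U^{-1}\log^CU\lesssim\jb u^{\eta-1}$.
\end{proof}

Under the assumptions of Theorem~\ref{Th2}, decompose $f_0$ dyadically in $x$ and in $v$ separately:
\[f=\sum_{j,k\geq1}C\varepsilon\,2^{-12j-N_0k}f_{jk}.\]
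Here $f_{jk}$ is a piece of size $(2^j,C2^{2k})$, and $|\nabla f_{jk}(0)|\leq M_1$ for some $M_1$ depending on the data. For $N_0$ large, the bounds of Propositions~\ref{ProProfile} and \ref{ProSecond} can be summed.

By \eqref{free}, applied to $\nabla_{t,x}\Fh$ and $x\times\nabla_x\Fh$, the field $\Fh$ satisfies \eqref{Theta} with some constant $\Theta_0\geq1$. Thus, if $F$ satisfies \eqref{Theta}, then $\mathcal N(F)$ satisfies it with the constant $\Theta_0+C\varepsilon(\Theta+M_1)$. Assume that $C\varepsilon\leq1/2$, a condition which involves neither $\Theta_0$ nor $M_1$. Then \eqref{Theta}, with $\Theta=2\Theta_0+M_1$, holds for all the iterates $F^n$, and so for their limit. This proves the first item of Theorem~\ref{Th2}.

\subsection{Uniform convergence}

Constants may now depend on the data. Summing the estimates of Proposition~\ref{ProProfile}, we see that $\FF$ is bounded and H\"older continuous with exponent $1-\eta$, and that
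\[\big|F-t^{-2}\FF(x/t)\big|\lesssim t^{-1}u^{\eta-2}\qquad\text{for }u\geq1.\]
Since $g_t(x,v)=h(t,x+\CC(v)\log t,v)$, the Vlasov equation gives
\[\partial_tg_t=t^{-1}\big[H(v)\big(t^2F-\FF(\hv)\big)\big]\cdot\nabla_eh-(G(v)F)\cdot\nabla_vh.\]
Let $z$ be the initial point of the characteristic through the point where $f$ is evaluated. For $t\geq4\jb{x_0}\Gamma^2$, Lemma~\ref{LemChar} shows that both coefficients are $O(\Gamma^C\jb{x_0}t^{2\eta-2})$. For smaller $t\geq1$, they are $O(\Gamma)$, hence $O(\Gamma^C\jb{x_0}^2t^{-2})$. By Lemma~\ref{LemFlow},
\[|\partial_tg_t|\lesssim t^{5\eta-2}\,\Gamma^C\jb{x_0}^{10}E\,|\nabla f_0(z)|,\qquad5\eta=\tfrac1{20}.\]
\begin{itemize}
\item If $\delta=0$, then $E\lesssim\Gamma\lesssim\jb{v_0}$. Thus $|\partial_tg_t|\lesssim t^{5\eta-2}$ when $N_0$ is large.
\item Under the assumptions of the third item, choose $\kappa$ such that $(1+\kappa)/2<\sigma$. Then $\Gamma^CE\lesssim e^{\jb{v_0}^\sigma}$, and the same bound holds.
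\item If $\delta=1$ and the decay is only polynomial, then $\Gamma\lesssim\jb v^{11/9}$, so that $|\partial_tg_t|\lesssim t^{5\eta-2}e^{C\jb v^{2/3}}$. After integration, this gives the rate $t^{-9/10}$ in the region $\jb v\leq\log t$. In the complementary region, we use that $|g_s|\lesssim\jb v^{-N/2}$ for all $s$.
\end{itemize}
In each case, the continuous functions $g_t$ converge uniformly at the stated rate, and their limit is $f_\infty$. Theorem~\ref{Th2} is proved.

\section{Optimality}

We prove Proposition~\ref{ProOpt}. In both items, $F=\nabla_{t,x}A$ is $C^1$ and bounded by $MW$ for some $M$; in the first item, this is assumed for contradiction. The proof of Lemma~\ref{LemChar} uses nothing else. As $\delta=0$, it gives $J\sim1$ and $\jb V\sim\jb{v_0}$.

For the first item, we use \eqref{Lag} with $D\ell\leq2t$:
\[tA_1(t,0)=\frac t{4\pi}\int_{|x_0|\leq t}\frac{f_0J}{D\ell}\dr z\gtrsim\int_{|x_0|\leq t}f_0\dr z.\]
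When $B\leq6$, the right-hand side tends to $\int f_0=\infty$. This contradicts \eqref{decayA}.

For the second item, consider the characteristics with $|x_0|\leq R\leq|v_0|\leq2R$. At every time, they carry a mass at least $c\varepsilon R^{6-B}$. At time $t=R^3$, they satisfy
\[|u|\leq t(1-|\hV|)+|e|\lesssim R\log R,\]
so their positions lie in a shell of volume $O(t^2R\log R)$. Since $f\geq0$,
\[t^3\Big\|\int f(t,\cdot,v)\dr v\Big\|_{L^\infty_x}\gtrsim\frac{\varepsilon R^{8-B}}{\log R},\]
which is unbounded when $B<8$.\qed

\begin{thebibliography}{99}

\bibitem{Big20} L.~Bigorgne. Sharp asymptotic behavior of solutions of the 3d Vlasov--Maxwell system with small data. arXiv:1812.11897.

\bibitem{Big25} L.~Bigorgne. Global existence and modified scattering for the solutions to the Vlasov--Maxwell system with a small distribution function. \emph{Anal. PDE}, 18(3):629--714, 2025.

\bibitem{Big26} L.~Bigorgne. Global dynamics of Vlasov--wave systems without the null condition under exponential momentum decay. arXiv:2608.27053, 2026.

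\bibitem{BGP} F.~Bouchut, F.~Golse and C.~Pallard. On classical solutions to the 3D relativistic Vlasov--Maxwell system: Glassey--Strauss' theorem revisited. arXiv:math/0301175.

\bibitem{Breton} E.~Breton. Modified scattering for small data solutions to the Vlasov--Maxwell system: a short proof. arXiv:2503.01677, 2025.

\bibitem{Cav} K.~Cavanagh. Modified scattering for semiclassical Bose--Fermi mixtures. arXiv:2609.06143, 2026.

\bibitem{GS86} R.~Glassey and W.~Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Rational Mech. Anal.}, 92:59--90, 1986.

\bibitem{GS87} R.~Glassey and W.~Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.}, 113:191--208, 1987.

\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system. Preprint, \texttt{github.com/openai/math}, 2026.

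\bibitem{Pan} S.~Pankavich. Asymptotic dynamics of dispersive, collisionless plasmas. \emph{Comm. Math. Phys.}, 391:455--493, 2022.

\bibitem{PBA} S.~Pankavich and J.~Ben-Artzi. Modified scattering of solutions to the relativistic Vlasov--Maxwell system inside the light cone. Preprint, 2023.

\bibitem{Sch} J.~Schaeffer. A small data theorem for collisionless plasma that includes high velocity particles. \emph{Indiana Univ. Math. J.}, 53:1--34, 2004.

\bibitem{Wang} X.~Wang. Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov--Maxwell system. arXiv:1804.06566.

\bibitem{WY} D.~Wei and S.~Yang. On the 3D relativistic Vlasov--Maxwell system with large Maxwell field. \emph{Comm. Math. Phys.}, 383:2275--2307, 2021. arXiv:2005.06130.

\end{thebibliography}

\end{document}
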